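\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\hfill$\Box$\bigskip}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The trace norms of a graph and its complement:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\|G\|_{\ast}$ for the \textit{energy} of a graph $G$, that is, the
trace norm of its adjacency matrix. Nikiforov and Yuan proved that a graph $G$
on $n\geq7$ vertices and its complement $\overline{G}$ satisfy
\[
\|G\|_{\ast}+\|\overline{G}\|_{\ast}\leq(n-1)(1+\sqrt{n}),
\]
and that the conference graphs are the only extremal graphs. They also proved
this for symmetric matrices with zero diagonal and entries in $[0,1]$.

This note derives the matrix theorem, together with its cases of equality, by
summing one elementary inequality over pairs of eigenvalues. The argument
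needs no case analysis, no calculus and no auxiliary theorem on shifted
matrices, and it works for all $n\geq4$.
\end{abstract}

\section{Introduction and main results}

The trace norm $\|A\|_{\ast}$ of a real symmetric matrix $A$ is the sum of the
absolute values of its eigenvalues. When $A$ is the adjacency matrix of a
graph $G$, this sum is Gutman's \emph{graph energy} \cite{Gut78}, denoted here
by $\|G\|_{\ast}$. The survey \cite{Nik16} treats energy from the viewpoint of
matrix norms.

Koolen and Moulton \cite{KoMo01} showed that the energy of an $n$-vertex graph
never exceeds $n(1+\sqrt{n})/2$. A graph and its complement cannot both reach
this value, and Zhou and Gutman \cite{ZhGu07} took up the resulting
problem:\medskip

\emph{How large can $\|G\|_{\ast}+\|\overline{G}\|_{\ast}$ be for a graph $G$
on $n$ vertices?}\medskip

Nikiforov and Yuan \cite{NiYu13} found a bound that is attained for infinitely
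many $n$. Our aim is to give a much shorter proof of their theorem. They state
it for $n\geq7$; the orders $4$, $5$ and $6$ come here at no extra cost.

\begin{theorem}\label{thG}
Every graph $G$ on $n\geq4$ vertices satisfies
\[
\|G\|_{\ast}+\|\overline{G}\|_{\ast}\leq(n-1)(1+\sqrt{n}).
\]
The two sides are equal exactly when $G$ is a conference graph.
\end{theorem}

Below, $I_n$ and $J_n$ are the identity and the all-ones matrices of size $n$,
and $\mathbf{j}_n$ is the all-ones vector. The eigenvalues of a symmetric
matrix $A$ are $\mu_1(A)\geq\cdots\geq\mu_n(A)$, and we put
\[
\overline{A}=J_n-I_n-A.
\]

A \emph{conference graph} on $n$ vertices is regular of degree $(n-1)/2$, and
two of its vertices have $(n-5)/4$ common neighbors if they are adjacent and
$(n-1)/4$ if they are not. The Paley graphs are examples. Since the entries of
the square of an adjacency matrix $A$ count common neighbors, the definition
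is equivalent to the equation
\begin{equation}\label{conf}
A^2+A=\frac{n-1}{4}\,(I_n+J_n).
\end{equation}

As in \cite{NiYu13}, Theorem \ref{thG} is the $(0,1)$ case of a statement
about matrices.

\begin{theorem}\label{thM}
Let $n\geq4$, and let $A=[a_{ij}]$ be a symmetric $n\times n$ matrix with zero
diagonal and all entries in $[0,1]$. Then
\begin{equation}\label{main}
\|A\|_{\ast}+\|\overline{A}\|_{\ast}\leq(n-1)(1+\sqrt{n}).
\end{equation}
The two sides are equal exactly when $A$ is the adjacency matrix of a
conference graph.
\end{theorem}

Our starting point is taken from \cite{NiYu13}: match $\mu_k(A)$ with
$\mu_{n-k+2}(\overline{A})$, apply Weyl's inequality to each pair, and use the
sum of the eigenvalues and the sum of their squares. The same ingredients
appear in \cite{NiYu14}, and estimating energy through the sum of squares goes
back to McClelland \cite{McL71} and to \cite{KoMo01}.

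The proof in \cite{NiYu13} then splits into three cases, according to whether
the number of pairs with two negative members is zero, one, or larger. The
first case is reduced to a separate extremal theorem on $A+\frac12I_n$. Each
of the other two requires the maximization of a function of two variables. The
new step here is inequality (\ref{pair}) below, which holds for every pair,
whatever its signs, and is exact for conference graphs. It replaces all three
cases.

\section{Proof of Theorem \ref{thM}}

We describe each pair of eigenvalues by its sum and its difference. These
coordinates suit both absolute values and squares, because for real $a$ and
$b$,
\begin{equation}\label{ids}
|a|+|b|=\max\{|a+b|,|a-b|\}\quad\text{and}\quad 2a^2+2b^2=(a+b)^2+(a-b)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thM}]
Write $\mu_i=\mu_i(A)$ and $\overline{\mu}_i=\mu_i(\overline{A})$. For
$k=2,\ldots,n$, define $y_k$ and $d_k$ by
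\[
\mu_k+\overline{\mu}_{n-k+2}=-1-y_k,\qquad \mu_k-\overline{\mu}_{n-k+2}=d_k,
\]
and let $y=y_2+\cdots+y_n$. Weyl's inequality%
\footnote{For symmetric $n\times n$ matrices $X,Y$ and $i+j>n$, it states that
$\mu_i(X)+\mu_j(Y)\leq\mu_{i+j-n}(X+Y)$; see \cite[Section 4.3]{HoJo13}.}
gives $\mu_k+\overline{\mu}_{n-k+2}\leq\mu_2(J_n-I_n)=-1$, so $y_k\geq0$. Both
$A$ and $\overline{A}$ have trace zero, so $\mu_1,\overline{\mu}_1\geq0$ and
\begin{equation}\label{top}
\mu_1+\overline{\mu}_1=n-1+y.
\end{equation}

Next, $\tr A^2+\tr\overline{A}^2=\sum_{i\neq j}\bigl(a_{ij}^2+(1-a_{ij})^2\bigr)
\leq n(n-1)$. Hence, by (\ref{ids}) and (\ref{top}),
\begin{align}
2n(n-1)&\geq(n-1+y)^2+(\mu_1-\overline{\mu}_1)^2
   +\sum_{k=2}^{n}(1+y_k)^2+\sum_{k=2}^{n}d_k^2\nonumber\\
&\geq n(n-1)+2ny+\sum_{k=2}^{n}d_k^2,\label{sq}
\end{align}
where we have expanded and discarded $y^2$, $(\mu_1-\overline{\mu}_1)^2$ and
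the terms $y_k^2$.

The number $(d_k^2+n)/(2\sqrt{n})$ is at least $|d_k|$, by the AM-GM
inequality, and it is also at least $\sqrt{n}/2\geq1$. Since $y_k\geq0$, it
follows that
\begin{equation}\label{pair}
|\mu_k|+|\overline{\mu}_{n-k+2}|=\max\{1+y_k,|d_k|\}
\leq y_k+\frac{d_k^2+n}{2\sqrt{n}}.
\end{equation}
Sum (\ref{pair}) over $k$, add (\ref{top}), and bound $\sum d_k^2$ by
(\ref{sq}). The result is
\begin{align}
\|A\|_{\ast}+\|\overline{A}\|_{\ast}
&\leq n-1+2y+\frac{2n(n-1)-2ny}{2\sqrt{n}}\nonumber\\
&=(n-1)(1+\sqrt{n})-(\sqrt{n}-2)\,y,\label{fin}
\end{align}
which proves (\ref{main}).\medskip

Suppose that (\ref{main}) is an equality. Then so are (\ref{pair}) and both
steps of (\ref{sq}). From (\ref{sq}), $A$ is a $(0,1)$-matrix, all $y_k$
vanish, and $\mu_1=\overline{\mu}_1=(n-1)/2$. The Rayleigh quotients of $A$
and $\overline{A}$ at $\mathbf{j}_n$ add up to $n-1$, and neither exceeds
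$(n-1)/2$. Thus $\mathbf{j}_n$ maximizes the Rayleigh quotient of $A$, and
$A\mathbf{j}_n=\frac{n-1}{2}\mathbf{j}_n$. In particular $n$ is odd, so
$\sqrt{n}/2>1$. Equality in (\ref{pair}) therefore means that
$|d_k|=(d_k^2+n)/(2\sqrt{n})$, that is, $d_k=\pm\sqrt{n}$. Consequently
$\mu_2,\ldots,\mu_n$ all lie in $\{(-1\pm\sqrt{n})/2\}$, the set of roots of
$\theta^2+\theta=(n-1)/4$. So the two sides of (\ref{conf}) agree on
$\mathbf{j}_n^{\perp}$. Both send $\mathbf{j}_n$ to
$\frac{n^2-1}{4}\mathbf{j}_n$, so (\ref{conf}) holds, and $A$ is the adjacency
matrix of a conference graph.

Conversely, for a conference graph, $\mathbf{j}_n$ is an eigenvector of both
$A$ and $\overline{A}$, with eigenvalue $(n-1)/2$. On $\mathbf{j}_n^{\perp}$
we have $\overline{A}=-I_n-A$, and by (\ref{conf}) each of the $n-1$
eigenvalues $\theta$ of $A$ on this space equals $(-1\pm\sqrt{n})/2$. Each
contributes $|\theta|+|1+\theta|=\sqrt{n}$ to the left side of (\ref{main}),
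for a total of $n-1+(n-1)\sqrt{n}$.
\end{proof}

\section{Further extensions}

The orders $n=2$ and $n=3$ can be checked directly. The left side of
(\ref{main}) is convex in $A$, and every admissible $A$ is a convex
combination of adjacency matrices, so the maximum is attained by a graph. This
maximum is $2<1+\sqrt{2}$ for $n=2$, and $2+2\sqrt{2}<2+2\sqrt{3}$ for $n=3$.
Thus Theorems \ref{thG} and \ref{thM} hold for all $n\geq2$.

For $n\geq5$, inequality (\ref{fin}) says more than (\ref{main}). By
(\ref{top}), it lowers the bound by $\sqrt{n}-2$ times the excess of
$\mu_1+\overline{\mu}_1$ over $n-1$.

Finally, the proof of (\ref{main}) used the entries of $A$ only through two
traces, so it also yields the following bound.

\begin{theorem}\label{thT}
Let $2\leq t\leq n/2$, and let $A$ be a real symmetric $n\times n$ matrix with
$\tr A=0$ and $\tr(A-\overline{A})^2\leq(n-1)t^2$. Then
\[
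\|A\|_{\ast}+\|\overline{A}\|_{\ast}\leq(n-1)(1+t).
\]
\end{theorem}

\begin{proof}
Define $y_k$, $d_k$ and $y$ as before; again $y_k\geq0$ and (\ref{top}) holds.
Since
\[
2\tr A^2+2\tr\overline{A}^2=\tr(J_n-I_n)^2+\tr(A-\overline{A})^2
\leq n(n-1)+(n-1)t^2,
\]
the computation in (\ref{sq}) gives $\sum d_k^2\leq(n-1)t^2-2ny$. As $t\geq2$,
inequality (\ref{pair}) remains true with $(d_k^2+t^2)/(2t)$ as its last term.
Summing, we obtain the upper bound $(n-1)(1+t)-(n/t-2)y$, and $n/t\geq2$.
\end{proof}

Inequality (\ref{main}) corresponds to $t=\sqrt{n}$, and this value lies
between $2$ and $n/2$ precisely when $n\geq4$.

\end{document}
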